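\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\form}{form}
\DeclareMathOperator{\id}{id}
\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathrm N}
\newcommand{\BB}{\mathfrak B}
\newcommand{\WW}{\mathcal W}
\newcommand{\bw}{\mathbf w}
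\numberwithin{equation}{section}

\title[The largest formation satisfying Byott's conjecture]{The largest formation of additive groups that forces multiplicative solubility in finite skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T25; Secondary 20D10, 20B35, 20C20}
\keywords{Finite skew brace, soluble group, formation, subdirect power, holomorph}

\begin{document}

\begin{abstract}
Let $\BB$ be the class of finite soluble groups $X$ with normal subgroups $K\leq M$ such that $7\nmid|K|$, $3\nmid|M:K|$ and $2\nmid|X:M|$. We show that a finite skew brace with additive group in $\BB$ has soluble multiplicative group. Conversely, every finite group outside $\BB$ has a subdirect power which is the additive group of a skew brace with insoluble multiplicative group. Hence Byott's conjecture holds for a formation if and only if the formation is contained in $\BB$.
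\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{skew brace}, in the sense of Guarnieri and Vendramin~\cite{GV}, is a set $B$ carrying two group structures, the \emph{additive group} $(B,+)$ and the \emph{multiplicative group} $(B,\cdot)$, which are linked by the law
\[
 a\cdot(b+c)=(a\cdot b)-a+(a\cdot c).
\]
Skew braces encode set-theoretic solutions of the Yang--Baxter equation, regular subgroups of holomorphs and Hopf--Galois structures~\cite{GV,SV}. All groups, modules and skew braces considered here are finite.

\emph{Byott's conjecture}~\cite{Byott2015} predicted that $(B,\cdot)$ is soluble whenever $(B,+)$ is. Partial results were obtained in~\cite{TQ,GN,Byott2024}, but Di Matteo, Ferrara and Trombetti~\cite{DFT} have found a counterexample. It remains to decide for which classes of additive groups the prediction is correct. It is correct for abelian groups~\cite{ESS}, for nilpotent groups~\cite{Byott2015,SV}, and for groups with cyclic derived subgroup~\cite{LNZ}. Damele~\cite[Theorem~A]{Damele} recently extended all of these results to groups with nilpotent derived subgroup, which include the supersoluble and the metabelian groups.

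Each of the classes just named is a \emph{formation}, that is, it is closed under quotients and subdirect products. We find all formations for which the conjecture holds. Let $\BB$ be the class of soluble groups $X$ having normal subgroups $K\leq M$ with
\[
 7\nmid|K|,\qquad 3\nmid|M:K|,\qquad 2\nmid|X:M|.
\]
In the usual notation for products of classes, $\BB=\mathfrak S_{7'}\mathfrak S_{3'}\mathfrak S_{2'}$.

\begin{maintheorem}\label{thm:A}
Let $B$ be a finite skew brace. If $(B,+)\in\BB$, then $(B,\cdot)$ is soluble.
\end{maintheorem}

If $X'$ is nilpotent, then $X\in\BB$: take $K=O_{7'}(X')$ and let $M/X'$ be the Sylow $2$-subgroup of $X/X'$. So Theorem~\ref{thm:A} contains Damele's theorem. It also covers groups of arbitrarily large Fitting length, such as $Y\wr D_{14}$ with $Y$ any soluble $7'$-group.

Our second theorem says that the hypothesis of the first is optimal. A \emph{subdirect power} of $X$ is a subgroup of some $X^n$, $n\geq1$, that projects onto every factor.

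\begin{maintheorem}\label{thm:B}
Let $X$ be a finite soluble group with $X\notin\BB$. Then there is a finite skew brace $B$ such that $(B,+)$ is a subdirect power of $X$ and $(B,\cdot)$ is an extension of a soluble group by $\GL_3(2)$.
\end{maintheorem}

\begin{introcorollary}
Let $\mathfrak X$ be a formation, or any class of finite groups closed under subdirect powers. Every skew brace with additive group in $\mathfrak X$ has soluble multiplicative group if and only if $\mathfrak X\subseteq\BB$.
\end{introcorollary}

As $\BB$ is itself a formation, it is the largest class of this kind. The next two corollaries give concrete forms of the two directions.

\begin{introcorollary}
Let $B$ be a finite skew brace with soluble additive group. Then $(B,\cdot)$ is soluble in each of the following cases: $(B,+)$ has Fitting length at most $2$; the group $(B,+)/\Fit(B,+)$ has no section isomorphic to $S_3$; the group $(B,+)$ has no non-abelian section of order $21$.
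\end{introcorollary}

\begin{introcorollary}
There is a finite skew brace with insoluble multiplicative group whose additive group has derived length $3$, has elementary abelian Sylow subgroups, and has all its chief factors of rank at most $2$.
\end{introcorollary}

In particular, the supersoluble case of~\cite{Damele} does not extend from chief factors of rank $1$ to chief factors of rank at most $2$. The passage to subdirect powers in Theorem~\ref{thm:B} cannot be omitted, since $\F_7^2\rtimes S_3$ lies outside $\BB$ while every group of order $294$ is soluble. We do not know whether direct powers would suffice.

The proof of Theorem~\ref{thm:A} follows the method of~\cite{Damele}: Byott's description of minimal counterexamples~\cite{Byott2024} is played off against a determinant character with values in $\F_7^\times$. In~\cite[Proposition~2.3]{Damele} the additive Sylow $3$- and $7$-subgroups are required to be normal, which would already be enough for Fitting length $2$. We remove this requirement by working with transitive affine actions and Hall subgroups.

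The main new construction is in the proof of Theorem~\ref{thm:B}, which does not use the example of~\cite{DFT}. We begin with a transitive affine action having stabiliser $\GL_3(2)$, and shrink the stabiliser to order $21$, then $7$, then $1$. These three steps use a $2$-, a $3$- and a $7$-chief factor, which are available because $X\notin\BB$. Each step first produces a permutation action that need not be affine. We make it affine by adjoining auxiliary variables, in the spirit of Higman's linearisation of matrices~\cite{Higman}.

Section~\ref{sec:prelim} derives the two theorems and their corollaries from two propositions. Section~\ref{sec:characters} treats determinant characters, and Section~\ref{sec:obstruction} proves the first proposition. Section~\ref{sec:linearisation} develops the lifting and linearisation of affine actions, and Section~\ref{sec:construction} proves the second proposition.

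\section{Preliminaries and reduction}\label{sec:prelim}

\subsection{Skew braces and affine actions}
We write abstract groups multiplicatively, even when they occur as additive groups of skew braces, and we put $\Ad_g(x)=gxg^{-1}$. A permutation of a group $N$ is \emph{affine} if it belongs to $\Hol(N)$, that is, if it is an automorphism followed by a left multiplication. Right multiplications are affine too. An \emph{affine action} of $G$ on $N$ is an action, not necessarily faithful, by affine permutations. It has the form
\[
 g\cdot x=c_g\lambda_g(x),\qquad c_{gh}=c_g\lambda_g(c_h),
\]
where $c_g\in N$ and the \emph{linear part} $\lambda:G\to\Aut(N)$ is a homomorphism. There is a skew brace with additive group $N$ and multiplicative group $G$ if and only if $G$ has a regular affine action on $N$~\cite{GV}.

Given an affine action, put $\Gamma=N\rtimes_\lambda G$. The formulas $a_g=(c_g,g)$ and $b_g=(1,g)$ define homomorphisms $a,b:G\to\Gamma$, and
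\begin{equation}\label{eq:ab}
 g\cdot x=a_gxb_g^{-1},\qquad \lambda_g(x)=b_gxb_g^{-1},\qquad g\cdot(xy)=(g\cdot x)\lambda_g(y).
\end{equation}
If $K$ is characteristic in $N$, the action induces an affine action on $N/K$.

Throughout, $L=\GL_3(2)$, $C$ is a Sylow $7$-subgroup of $L$, and $F=\N_L(C)$. The group $F$ is non-abelian of order $21$, and every subgroup of $L$ of order $21$ is conjugate to it.

\subsection{The class \texorpdfstring{$\BB$}{B}}
The definition shows that $\BB$ is closed under subgroups, quotients and direct products. Let $O^{p'}(X)$ denote the subgroup generated by the $p$-elements of $X$. A soluble group $X$ lies in $\BB$ if and only if
\begin{equation}\label{eq:test}
 7\nmid\bigl|O^{3'}\bigl(O^{2'}(X)\bigr)\bigr|,
\end{equation}
because $O^{2'}(X)\leq M$ and $O^{3'}(O^{2'}(X))\leq K$ for any $K,M$ as in the definition.

The \emph{automiser} of a chief factor $U$ of $X$ is the group $X/\mathrm C_X(U)$. Recall that, for soluble $X$, the centralisers of the $p$-chief factors intersect in $O_{p',p}(X)$; see~\cite[A.13.8]{DH}.

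\begin{lemma}\label{lem:chain}
Let $X$ be a soluble group with $X\notin\BB$. Then $X$ has a $7$-chief factor with automiser $X_2$, the group $X_2$ has a $3$-chief factor with automiser $X_1$, and $X_1$ has even order.
\end{lemma}
\begin{proof}
Let $\mathfrak C$ be the class of soluble groups with a normal $3'$-subgroup of odd index. It is closed under subgroups and direct products, and it contains $Y$ whenever it contains $Y/O_7(Y)$. If all automisers of $7$-chief factors of $X$ were in $\mathfrak C$, then $X/O_{7',7}(X)$, and hence $X/O_{7'}(X)$, would be in $\mathfrak C$. This would give $X\in\BB$. So one of these automisers, $X_2$ say, is not in $\mathfrak C$.

If all automisers of $3$-chief factors of $X_2$ had odd order, then $X_2/O_{3',3}(X_2)$, and hence $X_2/O_{3'}(X_2)$, would have odd order. This would give $X_2\in\mathfrak C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
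We use the following theorem of Byott, whose proof depends on the classification of finite simple groups.

\begin{theorem}[{\cite[Theorem~3.2]{Byott2024}}]\label{thm:Byott}
Let $B$ be a skew brace with $(B,+)$ soluble and $(B,\cdot)$ insoluble, all of whose proper subbraces have soluble multiplicative group. Then the maximal normal subgroups of $(B,+)$ have index $2$. Moreover, $(B,\cdot)$ has a soluble normal subgroup with quotient $L\wr T=L^r\rtimes T$, for some $r\geq1$ and some soluble transitive group $T\leq S_r$.
\end{theorem}

The following obstruction is proved in Section~\ref{sec:obstruction}.

\begin{proposition}\label{prop:obstruction}
Let $G$ act transitively and affinely on a soluble $3'$-group, with point stabilisers of order prime to $7$. Then there is no soluble normal subgroup $R$ of $G$ with $G/R\simeq L\wr T$, where $r\geq1$ and $T\leq S_r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
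Let $B$ be a counterexample of least order, and put $N=(B,+)$ and $G=(B,\cdot)$. Since $\BB$ is closed under subgroups, Theorem~\ref{thm:Byott} applies. In particular $N$ has no non-trivial quotient of odd order, so $O^{2'}(N)=N$. By~\eqref{eq:test}, the characteristic subgroup $K=O^{3'}(N)$ has order prime to $7$. The regular affine action of $G$ on $N$ induces a transitive affine action on the $3'$-group $N/K$, with stabilisers of order $|K|$. The quotient of $G$ given by Theorem~\ref{thm:Byott} now contradicts Proposition~\ref{prop:obstruction}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{definition}
Let $H\leq L$. An \emph{$H$-action} on a soluble group $N$ is a transitive affine action of a group $G$ on $N$, together with an epimorphism $\pi:G\to L$ that has soluble kernel and maps some point stabiliser isomorphically onto $H$.
\end{definition}

After composing $\pi$ with an inner automorphism of $L$, we may assume that this stabiliser is the stabiliser $G_1$ of $1\in N$. The next proposition is proved in Section~\ref{sec:construction}.

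\begin{proposition}\label{prop:construction}
Let $(p,H,H_0)$ be one of the triples
\[
 (2,L,F),\qquad(3,F,C),\qquad(7,C,1).
\]
Let $Z$ be the automiser of a $p$-chief factor of a soluble group $X$. If some subdirect power of $Z$ admits an $H$-action, then some subdirect power of $X$ admits an $H_0$-action.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $X_2$ and $X_1$ from Lemma~\ref{lem:chain}. The soluble group $X_1$ has even order, so it has a $2$-chief factor; let $X_0$ be its automiser. Let $X_0\times L$ act on $X_0$, the first factor by left multiplication and the second trivially. This is an $L$-action. Three applications of Proposition~\ref{prop:construction} give an $F$-action on a subdirect power of $X_1$, then a $C$-action on a subdirect power of $X_2$, and finally a $1$-action on a subdirect power of $X$. The last action is regular, so it defines the required skew brace.
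\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:classes}
Let $\mathfrak X$ be a class of groups closed under subdirect powers. Every skew brace with additive group in $\mathfrak X$ has soluble multiplicative group if and only if $\mathfrak X\subseteq\BB$.
\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{thm:A}. Suppose $X\in\mathfrak X\setminus\BB$. If $X$ is soluble, use Theorem~\ref{thm:B}. Otherwise use the trivial skew brace on $X$.
\end{proof}

\begin{corollary}\label{cor:sections}
Let $B$ be a skew brace with $(B,+)$ soluble and $(B,\cdot)$ insoluble. Then $(B,+)$ has a non-abelian section of order $21$, and $(B,+)/\Fit(B,+)$ has a section isomorphic to $S_3$. In particular, $(B,+)$ has Fitting length at least $3$.
\end{corollary}
\begin{proof}
Let $p,q$ be primes with $q\mid p-1$, and suppose that $q$ divides the order of the automiser of a $p$-chief factor $U$ of a group. Choose a $q$-element $y$ inducing an automorphism of order $q$ on $U$. This automorphism is diagonalisable over $\F_p$, so it has an eigenvector $u$ with eigenvalue different from $1$. The section generated by $u$ and $y$ has a non-abelian quotient of order $pq$.

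By Theorem~\ref{thm:A}, Lemma~\ref{lem:chain} applies to $X=(B,+)$. Use the preceding remark for $X$ with $(p,q)=(7,3)$, and for $X_2$ with $(p,q)=(3,2)$. Since $\Fit(X)$ centralises every chief factor, $X_2$ is a quotient of $X/\Fit(X)$.
\end{proof}

\begin{corollary}\label{cor:rank}
There is a skew brace with insoluble multiplicative group whose additive group has derived length $3$, has elementary abelian Sylow subgroups, and has all its chief factors of order $2$, $3$ or $49$.
\end{corollary}
\begin{proof}
Let $D=\F_7^2\rtimes S_3$, where $S_3$ acts on the vectors of $\F_7^3$ with coordinate sum zero. Then $O^{2'}(D)=D$ and $|O^{3'}(D)|=147$, so $D\notin\BB$. The group $D$ has the three listed properties, and so does every subdirect power of $D$. For the chief factors, filter the subdirect power by the intersections of the kernels of its first $i$ projections: each factor is isomorphic, compatibly with conjugation, to a normal subgroup of $D$. Now apply Theorem~\ref{thm:B}.
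\end{proof}

The types of the Hopf--Galois structures on a Galois extension with group $G$ are exactly the additive groups of the skew braces with multiplicative group $G$; see~\cite{GP,Byott1996} and~\cite[Appendix~A]{SV}. Since every finite group is the Galois group of some extension, the two theorems translate as follows.

\begin{corollary}
A finite Galois extension with a Hopf--Galois structure whose type lies in $\BB$ has soluble Galois group. For each soluble $X\notin\BB$, some finite Galois extension with insoluble Galois group has a Hopf--Galois structure whose type is a subdirect power of $X$.\qed
\end{corollary}

\section{Determinant characters}\label{sec:characters}

\subsection{Definition}
The following characters are those of~\cite[Section~3]{Damele}. Let a group $J$ act by automorphisms on a soluble group $Y$. Choose a subnormal series $Y=Y_0\trianglerighteq\dots\trianglerighteq Y_m=1$ of $J$-invariant subgroups with elementary abelian factors, and put
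\[
 \Delta_Y(j)=\prod_i\det\nolimits_{\F_7}\bigl(j\text{ on }Y_i/Y_{i+1}\bigr)\qquad(j\in J),
\]
the product being taken over the factors that are $7$-groups. Refining the series does not change the product. By the Schreier refinement theorem for groups with operators, $\Delta_Y:J\to\F_7^\times$ is therefore a homomorphism independent of the series, and $\Delta_Y(j)$ depends only on the automorphism induced by $j$. If $I\trianglelefteq Y$ and a Sylow $7$-subgroup $P$ of $Y$ are $J$-invariant, then
\begin{equation}\label{eq:Delta}
 \Delta_Y=\Delta_I\,\Delta_{Y/I},\qquad\Delta_Y=\Delta_P.
\end{equation}
For the first equality, use a series passing through $I$. For the second, intersect a characteristic series of $Y$ with $P$; this keeps the $7$-factors and removes the others.

\subsection{Comparing the two groups}
The next lemma extends~\cite[Proposition~3.2]{Damele} to a setting without normal Sylow subgroups. Its first step is close to the arguments used for the Sylow and Hall theorems for skew braces~\cite{Truman,BPP}.

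\begin{lemma}\label{lem:comparison}
Let $G$ act affinely on a soluble $3'$-group $N$. Let $S$ be a $7$-subgroup of $G$ that acts freely and has order $|N|_7$. Then every $3$-element $t\in\N_G(S)$ satisfies
\[
 \Delta_S(\Ad_t)=\Delta_N(\lambda_t).
\]
\end{lemma}
\begin{proof}
We may assume $G=S\langle t\rangle$, so that $\Gamma=N\rtimes G$ is soluble. Let $E$ be a Hall $\{3,7\}$-subgroup of $\Gamma$ containing $b(G)$. As $3\nmid|N|$, the subgroup $P=E\cap N$ is a Sylow $7$-subgroup of $N$, and it is $\lambda(G)$-invariant. Since $\Gamma=NE$, Hall's theorem gives $x\in N$ with $x^{-1}a(G)x\leq E$. By~\eqref{eq:ab},
\[
 x^{-1}(g\cdot x)=x^{-1}a_gx\,b_g^{-1}\in E\cap N=P\qquad(g\in G),
\]
so $G$ preserves the coset $xP$. The $3$-element $t$ fixes a point of this coset, and we may take that point to be $x$. The group $S$ acts freely on $xP$ and $|S|=|P|$. Hence
\[
 \kappa:S\longrightarrow P,\qquad\kappa(s)=x^{-1}(s\cdot x),
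\]
is a bijection, and~\eqref{eq:ab} gives
\begin{equation}\label{eq:kappa}
 \kappa(ss')=\kappa(s)\lambda_s(\kappa(s')),\qquad\kappa(tst^{-1})=\lambda_t(\kappa(s)).
\end{equation}

The $7$-group $Q=P\,b(S)$ is normalised by $b(G)$. Put $P_0=P$ and $P_{i+1}=[P_i,Q]P_i^7$. This is a $\lambda(G)$-invariant series ending in $1$, and its factors are elementary abelian and centralised by $\lambda(S)$. By~\eqref{eq:kappa}, each $S_i=\kappa^{-1}(P_i)$ is a subgroup normalised by $t$, and $\kappa$ induces an epimorphism $S_i\to P_i/P_{i+1}$ with kernel $S_{i+1}$ which carries $\Ad_t$ to $\lambda_t$. Thus $\Delta_S(\Ad_t)=\Delta_P(\lambda_t)$, and this equals $\Delta_N(\lambda_t)$ by~\eqref{eq:Delta}.
\end{proof}

\section{Proof of the obstruction}\label{sec:obstruction}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Let $N$ be the group acted on, and suppose that $R$ exists. Use bars for images in $G/R=L^r\rtimes T$. Let $T_7$ be a Sylow $7$-subgroup of $T$, and choose a Sylow $7$-subgroup $S$ of $G$ with $\overline S=C^r\rtimes T_7$. The hypothesis on stabilisers shows that $S$ acts freely and that $|S|=|N|_7$. Consider the homomorphism
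\[
 \chi:G\longrightarrow\F_7^\times,\qquad\chi(g)=\Delta_N(\lambda_g)\,\Delta_R(\Ad_g)^{-1}.
\]
Let $t\in\N_G(S)$ be a $3$-element. Since $S\cap R$ is a Sylow $7$-subgroup of $R$, Lemma~\ref{lem:comparison} and~\eqref{eq:Delta} give
\[
 \Delta_N(\lambda_t)=\Delta_S(\Ad_t)=\Delta_R(\Ad_t)\,\Delta_{\overline S}(\Ad_{\bar t}).
\]
Therefore
\begin{equation}\label{eq:chi}
 \chi(t)=\Delta_{\overline S}(\Ad_{\bar t}).
\end{equation}

We evaluate this on the element used in~\cite[Lemma~5.1]{Damele}. Let $s\in F$ be an element of order $3$ with $sus^{-1}=u^2$ for all $u\in C$, and let $\mathcal O$ be an orbit of $T_7$ on $\{1,\dots,r\}$. Let $z\in L^r$ have entry $s$ at the places in $\mathcal O$ and entry $1$ elsewhere. Then $z$ has order $3$, normalises $C^r$ and centralises $T_7$. As $|\mathcal O|$ is a power of $7$,
\[
 \Delta_{\overline S}(\Ad_z)=2^{|\mathcal O|}=2\quad\text{in }\F_7^\times.
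\]

The kernel $K$ of $\chi$ contains $G'$ and $S$. Since $L^r$ is perfect, $z\in\overline K$. By the Frattini argument, $\N_K(S)$ maps onto $\N_{\overline K}(\overline S)$. So $z=\bar t$ for some $3$-element $t\in\N_K(S)$, and~\eqref{eq:chi} reads $1=2$. This is a contradiction.
\end{proof}

\section{Lifting and linearising affine actions}\label{sec:linearisation}

\subsection{Lifting to subdirect powers}
For a soluble group $X$, let $\form(X)$ be the class of quotients of subdirect powers of $X$. It is closed under quotients. It is also closed under subdirect products, because the preimage of a subdirect product under a product of epimorphisms is again a subdirect product. The first part of the next lemma is a standard fact going back to Barnes and Kegel~\cite{BK}.

\begin{lemma}\label{lem:lifting}
Let $X$ be a soluble group and let $H\leq L$.
\begin{enumerate}
\item If $U$ is a chief factor of $X$ with automiser $Z$, then $U\rtimes Z\in\form(X)$.
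\item If a group in $\form(X)$ admits an $H$-action, then so does a subdirect power of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $U=I/I_0$ with $I_0\leq I$ normal in $X$. The subdirect power $\{(x,y)\in X^2:xI=yI\}$ is isomorphic to $I\rtimes X$, which maps onto $U\rtimes Z$.

(2) Let $M$ be a subdirect power of $X$, let $\theta:M\to N$ be an epimorphism, and let $(G,\pi)$ give an $H$-action on $N$. Put
\[
 \widehat N=\{f:G\to M\mid\theta(f(g))=\lambda_g(\theta(f(1)))\text{ for all }g\in G\}.
\]
Under pointwise multiplication, $\widehat N$ is a subdirect power of $M$, hence of $X$. The map $\varepsilon(f)=\theta(f(1))$ is an epimorphism onto $N$. The group $G$ acts on $\widehat N$ by the automorphisms $(gf)(h)=f(hg)$, and $\varepsilon(gf)=\lambda_g(\varepsilon(f))$. Hence
\[
 \widehat G=\{(f,g)\in\widehat N\rtimes G:\varepsilon(f)=c_g\}
\]
is a subgroup, which projects onto $G$ with soluble kernel $\ker\varepsilon$. It acts affinely on $\widehat N$ by $(f,g)\cdot f'=f\,(gf')$. This action is transitive because $g\mapsto c_g$ is onto $N$, and the stabiliser of $1$ is $\{(1,g):g\in G_1\}$. So $\widehat G\to G\to L$ gives an $H$-action on $\widehat N$.
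\end{proof}

\subsection{Linearisation}
If $L$ acts affinely on a vector space $Y$, we write $g\cdot y$ for this action, and we regard $Y$ as an $L$-module through the linear part $y\mapsto gy$.

\begin{definition}\label{def:reduction}
Let $H_0\leq H\leq L$ and let $p$ be a prime. A \emph{$p$-reduction from $H$ to $H_0$} consists of an affine action of $L$ on an $\F_p$-vector space $Y$, an $\F_pL$-module $W$, and an injective $\F_pH$-homomorphism $\iota:W\to Y$, such that:
\begin{enumerate}
\item $W$ is projective as an $\F_pH$-module;
\item the induced affine action of $H$ on $Y/\iota(W)$ is transitive, and $H_0$ is a point stabiliser.
\end{enumerate}
\end{definition}

Note that $\iota$ is required to commute only with $H$, and not with $L$.

\begin{proposition}\label{prop:linearisation}
Suppose that there is a $p$-reduction from $H$ to $H_0$. Let $Z$ be a soluble group and $U\neq0$ a faithful $\F_pZ$-module. If a subdirect power $N$ of $Z$ admits an $H$-action, then some group in $\form(U\rtimes Z)$ admits an $H_0$-action.
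\end{proposition}
\begin{proof}
Let $(G,\pi)$ give the $H$-action, with $\pi(G_1)=H$, and let $G$ act on $Y$ and $W$ through $\pi$. Put $n=|N|$. Tensor products are taken over $\F_p$.

\smallskip\noindent\emph{Step 1: an equivariant embedding of $N$ in a module.}
Call an $N$-module \emph{admissible} if it is a direct sum of pull-backs of $U$ along epimorphisms $N\to Z$. The pull-backs along the coordinate projections add up to a faithful admissible module. Induce it to $\Gamma=N\rtimes G$, obtaining a representation $\rho:\Gamma\to\GL(V)$. The restriction of $V$ to $N$ is a direct sum of twists of the original module by automorphisms of $N$, so it is faithful and admissible. Make $A=\End_{\F_p}(V)$ a $G$-module by
\[
 g\alpha=\rho(a_g)\,\alpha\,\rho(b_g)^{-1}.
\]
By~\eqref{eq:ab}, the injective map $\rho:N\to A$ satisfies
\begin{equation}\label{eq:rho}
 \rho(g\cdot x)=g\rho(x).
\end{equation}

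\smallskip\noindent\emph{Step 2: extending $\iota$.}
Define $G$-modules
\[
 W_d=A^{\otimes d}\otimes W\quad(0\leq d\leq n),\qquad\WW=\bigoplus_{d=0}^nW_d.
\]
Let $\F_p[N]$ be the permutation module of the affine action, with basis $\{[x]:x\in N\}$. By~\eqref{eq:rho}, the linear map
\[
 \eta:\F_p[N]\otimes W\longrightarrow\WW,\qquad[x]\otimes w\longmapsto\bigl(\rho(x)^{\otimes d}\otimes w\bigr)_{0\leq d\leq n},
\]
is a $G$-homomorphism. It is injective. Indeed, for each $x\in N$ a product of $n-1$ affine-linear functions on $A$ takes the value $1$ at $\rho(x)$ and vanishes on the rest of $\rho(N)$. Such a product is a linear function of $(\alpha^{\otimes d})_{0\leq d\leq n}$, so the vectors $(\rho(x)^{\otimes d})_d$ are linearly independent.

The $G$-module $\F_p[N]\otimes W$ is induced from the $G_1$-module $[1]\otimes W$. This has two consequences. First, there is a $G$-homomorphism $\F_p[N]\otimes W\to Y$ sending $[1]\otimes w$ to $\iota(w)$. Second, since $\pi$ identifies $G_1$ with $H$, the module $\F_p[N]\otimes W$ is projective, hence injective, and so $\eta$ splits. We obtain a $G$-homomorphism $\gamma:\WW\to Y$ with
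\begin{equation}\label{eq:gamma}
 \gamma\bigl(\eta([1]\otimes w)\bigr)=\iota(w)\qquad(w\in W).
\end{equation}

\smallskip\noindent\emph{Step 3: a new affine action.}
Put $P=\bigoplus_{d=1}^nW_d$, and let $N$ act on $P$ by left multiplication in the first tensor factor:
\[
 x*(\alpha\otimes v)=\rho(x)\alpha\otimes v\qquad(\alpha\in A,\ v\in W_{d-1}).
\]
As an $N$-module, $P$ is a direct sum of copies of $V$, so it is admissible. Therefore $M=P\rtimes N$ is a subdirect product of copies of $U\rtimes Z$ and of $Z$, and $M\in\form(U\rtimes Z)$.

For $x\in N$ and $\bw=(w_0,\dots,w_n)\in\WW$, define
\[
 \partial_x\bw=\bigl(w_d-\rho(x)\otimes w_{d-1}\bigr)_{1\leq d\leq n}\in P.
\]
Let $\bw\in\WW$ and $g\in G$ act on the group $Y\times M$ by
\[
 \begin{aligned}
 \bw\cdot(y,u,x)&=(y+\gamma(\bw),\ u+\partial_x\bw,\ x),\\
 g\cdot(y,u,x)&=(g\cdot y,\ gu,\ g\cdot x),
 \end{aligned}
\]
where $y\in Y$, $u\in P$ and $x\in N$. We have $\gamma(g\bw)=g\gamma(\bw)$, and $\partial_{g\cdot x}(g\bw)=g\,\partial_x\bw$ by~\eqref{eq:rho}. So these formulas define an action of $G^*=\WW\rtimes G$.

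It is the product of an action on $Y$, which is clearly affine, and an action on $M$. We check that the latter is affine too. The multiplication of $M$ is $(u,x)(u',x')=(u+x*u',xx')$. Hence $\bw$ acts on $M$ as
\[
 (u,x)\longmapsto\bigl((w_d)_{d\geq1},\,1\bigr)\,(u,x)\,\bigl(-(\id_V\otimes w_{d-1})_{d\geq1},\,1\bigr),
\]
a left multiplication composed with a right multiplication. For $g\in G$, put $\sigma_g(u)=c_g^{-1}*(gu)$. As $a_g=c_gb_g$, we have
\[
 \sigma_g(\alpha\otimes v)=\rho(b_g)\alpha\rho(b_g)^{-1}\otimes gv,
\]
and so $\sigma_g(x*u)=\lambda_g(x)*\sigma_g(u)$. Thus $(u,x)\mapsto(\sigma_g(u),\lambda_g(x))$ is an automorphism of $M$. Following it by left multiplication by $(0,c_g)$ gives $(u,x)\mapsto(gu,g\cdot x)$, as required.

\smallskip\noindent\emph{Step 4: the stabiliser.}
The group $G^*$ permutes the fibres of $Y\times M\to N$ transitively. The fibre over $1$ is $Y\oplus P$, and its stabiliser is $\WW\rtimes G_1$. On this fibre $\WW$ acts by translations through the map
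\[
 (\gamma,\partial_1):\WW\longrightarrow Y\oplus P.
\]
The equations $w_d-\rho(1)\otimes w_{d-1}=u_d$ can be solved successively for $w_1,\dots,w_n$, starting from any $w_0$. Hence $\partial_1$ is onto $P$ and has kernel $\eta([1]\otimes W)$. By~\eqref{eq:gamma}, $\gamma$ maps this kernel bijectively onto $\iota(W)$. It follows that $\WW$ acts freely on the fibre, that every $\WW$-orbit contains a point $(y,0,1)$, and that $(y,0,1)$ and $(y',0,1)$ lie in the same orbit exactly when $y-y'\in\iota(W)$. Since $g\cdot(y,0,1)=(g\cdot y,0,1)$ for $g\in G_1$, the set of $\WW$-orbits on the fibre is isomorphic to $Y/\iota(W)$ as a $G_1$-set. By Definition~\ref{def:reduction}(2), $G^*$ is therefore transitive on $Y\times M$.

Choose $y$ such that $y+\iota(W)$ has stabiliser $H_0$ in $H$. An element $\bw g$ fixing $(y,0,1)$ has $g\in G_1\cap\pi^{-1}(H_0)$, and for each such $g$ there is exactly one such $\bw$. So the epimorphism $G^*\to G\to L$, whose kernel is soluble, maps the stabiliser of $(y,0,1)$ isomorphically onto $H_0$. We have obtained an $H_0$-action on $Y\times M$.

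\smallskip\noindent\emph{Step 5: replacing the factor $Y$.}
The group $Y$ need not lie in $\form(U\rtimes Z)$. We replace it by
\[
 \widetilde Y=(U\otimes Y)\rtimes Z\in\form(U\rtimes Z),
\]
where $Z$ acts on the first tensor factor. Let $G^*$ act linearly on the second tensor factor, through $L$; this commutes with $Z$. A vector space decomposition $U=\F_p\oplus U_1$ gives a decomposition of $G^*$-modules $U\otimes Y=Y\oplus Y_1$, with $Y_1=U_1\otimes Y$.

If $h\in G^*$ acts on $Y$ by $y\mapsto e_h+hy$, let it act on $\widetilde Y$ by the affine map $(v,z)\mapsto(e_h+hv,z)$. Let $y_1\in Y_1$ and $z_0\in Z$ act on $\widetilde Y$ by
\[
 (v,z)\longmapsto(y_1+v,z),\qquad(v,z)\longmapsto(v,zz_0^{-1}).
\]
These are a left and a right multiplication. Letting $Y_1$ and $Z$ act trivially on $M$, we get an affine action of $\widetilde G=(Y_1\rtimes G^*)\times Z$ on $\widetilde Y\times M$.

As a set, $\widetilde Y\times M=(Y\times M)\times(Y_1\times Z)$. The normal subgroup $Y_1\times Z$ of $\widetilde G$ is trivial on the first factor and regular on the second. Its complement $G^*$ acts on the first factor as in Step~3 and fixes the point $(0,1)$ of the second. So $\widetilde G$ is transitive, and the stabiliser found in Step~4 is also a point stabiliser of $\widetilde G$. Thus $\widetilde G\to G^*\to L$ gives an $H_0$-action on $\widetilde Y\times M\in\form(U\rtimes Z)$.
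\end{proof}

\section{Proof of the construction}\label{sec:construction}

It remains to supply three reductions.

\begin{lemma}\label{lem:reductions}
There exist a $2$-reduction from $L$ to $F$, a $3$-reduction from $F$ to $C$, and a $7$-reduction from $C$ to $1$.
\end{lemma}
\begin{proof}
The group $L$ has a transitive affine action on $Y=\F_2^3$; explicit matrices are given in~\cite[Section~4]{Byott2024}. The stabilisers have order $21$, so $F$ is one of them. Taking $W=0$ gives the $2$-reduction.

For the other two we use two permutation actions of $L$: on the set $\Omega$ of the eight cosets $Fg$, and on the set $\Lambda$ of the seven non-zero vectors of the natural module. Both are faithful, since $L$ is simple. Put $\Omega^*=\Omega\setminus\{F\}$. The group $C$ is regular on $\Omega^*$ and on $\Lambda$. So $F$ is transitive on both sets, with Sylow $3$-subgroups as stabilisers, and
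\begin{equation}\label{eq:seven}
 \Omega^*\simeq\Lambda\quad\text{as $F$-sets}.
\end{equation}

For $p\in\{3,7\}$ fix a transitive affine action of $F$ on $\F_p$, with linear part $\mu:F\to\F_p^\times$. For $p=3$, let $F$ act by translations through $F/C$. For $p=7$, identify $F$ with the group of maps $v\mapsto\alpha v+\beta$ with $\alpha\in\{1,2,4\}$ and $\beta\in\F_7$. Define
\[
 \begin{aligned}
 \mathcal Y&=\{f:L\to\F_p\mid f(hg)=h\cdot f(g)\text{ for all }h\in F,\ g\in L\},\\
 \mathcal Y_0&=\{f:L\to\F_p\mid f(hg)=\mu(h)f(g)\text{ for all }h\in F,\ g\in L\}.
 \end{aligned}
\]
Then $\mathcal Y$ is a coset of the $8$-dimensional space $\mathcal Y_0$, and both are invariant under the action $(gf)(k)=f(kg)$ of $L$. Evaluation at $1$ is an $F$-equivariant affine surjection $\mathcal Y\to\F_p$, because $(hf)(1)=f(h)=h\cdot f(1)$.

Let $p=7$. Choosing an origin in $\mathcal Y$, we obtain an affine action of $L$ on $Y=\mathcal Y_0$. The subspace $Y^*=\{f\in Y:f(1)=0\}$ is the direct sum of seven lines, one supported on each coset in $\Omega^*$, and $C$ permutes these lines regularly. So $Y^*$ is a free $\F_7C$-module of rank one. The same is true of the permutation module $W=\F_7[\Lambda]$ of $L$. Let $\iota:W\to Y^*$ be a $C$-isomorphism. Evaluation at $1$ identifies the affine action of $C$ on $Y/Y^*$ with its regular action on $\F_7$. This gives the $7$-reduction.

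Let $p=3$. Now $\mu=1$, so $\mathcal Y_0$ is the space of functions on $\Omega$. Let $Y$ be the submodule of functions with sum zero on $\Omega$. The three cosets of $Y$ in $\mathcal Y$ are permuted by $L$, and $L$ has no non-trivial action on three points. Choosing one of these cosets and an origin in it, we obtain an affine action of $L$ on $Y$. Evaluation at $1$ is non-zero on $Y$. It therefore identifies the affine action of $F$ on $Y/Y^*$, where $Y^*=\{f\in Y:f(1)=0\}$, with its action on $\F_3$. This action is transitive with stabiliser $C$.

The space $Y^*$ consists of the functions on $\Omega^*$ with sum zero. Let $W$ be the $\F_3L$-module of functions on $\Lambda$ with sum zero. By~\eqref{eq:seven} there is an $F$-isomorphism $\iota:W\to Y^*$. A Sylow $3$-subgroup of $F$ fixes one point of $\Lambda$ and acts freely on the other six. Restriction to these six points is an isomorphism from $W$ onto a free module for that subgroup. Hence $W$ is a projective $\F_3F$-module, and we have the $3$-reduction.
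\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Let $U$ be the given $p$-chief factor of $X$; it is a non-zero faithful $\F_pZ$-module. By Lemma~\ref{lem:reductions} and Proposition~\ref{prop:linearisation}, some group in $\form(U\rtimes Z)$ admits an $H_0$-action. This group lies in $\form(X)$ by Lemma~\ref{lem:lifting}(1). Lemma~\ref{lem:lifting}(2) now gives an $H_0$-action on a subdirect power of $X$.
\end{proof}

\end{document}
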